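\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tol}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}

\title{Records of long and short memory Gaussian time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'enyi proved that the number of records among $n$ i.i.d.\ continuous observations is almost surely equivalent to $\log n$ and is asymptotically normal with mean and variance $\log n$. This paper extends both laws to stationary Gaussian sequences with autocorrelations $r_n$. The strong law holds whenever $r_n\to0$, with no rate, whereas ergodicity alone is not enough. The central limit theorem holds when $r_n\sqrt{\log n}\to0$. This condition is weaker than Berman's, and its rate is sharp: if $r_n\sqrt{\log n}\to\gamma$, the limit is $N(\gamma,1)$. For regular correlations that decay more slowly still, an explicit centering restores normality. The numbers of upper and lower records are asymptotically independent, so the Foster--Stuart test for trend keeps its asymptotic level under long memory.

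\medskip
\noindent\emph{AMS subject classifications.} Primary 60G70; secondary 60G15, 62M10.

\noindent\emph{Key words and phrases.} Berman's condition, central limit theorem, long-memory time series, records, strong law.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be a stationary Gaussian sequence with
\begin{equation}\label{model}
EX_t=0,\qquad EX_t^2=1\quad\text{and}\quad r_k=EX_tX_{t+k}\to0\quad\text{as }k\to\infty .
\end{equation}
Call $t$ a record time if $X_t>X_i$ for all $i<t$. Let $T_1<T_2<\cdots$ be the record times, let $R_n=R_n^+$ be their number in $[1,n]$, and let $R_n^-$ be the same count for $\{-X_t\}$. Records are unchanged by strictly increasing transformations, so the Gaussian marginal is only a normalization. Model (\ref{model}) includes fractional Gaussian noise and stationary Gaussian ARFIMA series. Record counts have been used to detect trends since Foster and Stuart (1954), notably in temperature data, where long memory is a standard alternative to a trend. It is therefore important to know how many records dependence alone can produce.

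For i.i.d.\ observations the record indicators are independent with means $1/t$. From this R\'enyi (1962) obtained
\begin{gather}
R_n/\log n\to1\qquad\text{a.s.},\label{slln}\\
(R_n-\log n)/\sqrt{\log n}\tol N(0,1).\label{clt}
\end{gather}
Haiman (1987) and Haiman and Puri (1993) carried these laws over to Gaussian sequences under short-memory hypotheses, by constructing an i.i.d.\ sequence whose records eventually coincide with those of $\{X_t\}$. Falk, Khorrami Chokami and Padoan (2020) gave finite-sample formulas for Gaussian records and studied the probability of a record at a given time under conditions on the dependence of extremes. Point process methods describe the record times in a window $[an,bn]$; see Leadbetter, Lindgren and Rootz\'en (1983) and, for heavy tails, Basrak, Planini\'c and Soulier (2018). Such a window contains only $O_p(1)$ records, so these limits do not yield (\ref{slln}) or (\ref{clt}). Under long memory the count $R_n$ has been studied by simulation; see Newman, Malamud and Turcotte (2010) and Schumann, Moloney and Davidsen (2011), the latter of whom point out the lack of theory.

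Much more is known about the maximum. Pickands (1967) showed that (\ref{model}) alone gives
\begin{equation}\label{pick}
\max_{t\le n}X_t/\sqrt{2\log n}\to1\qquad\text{a.s.}
\end{equation}
Berman (1964) proved that the maximum has its i.i.d.\ limit law when $r_n\log n\to0$, and Mittal and Ylvisaker (1975) showed that the limit changes when $r_n\log n$ has a positive limit. Two questions arise. Does (\ref{slln}), like (\ref{pick}), hold without any rate? At what rate does (\ref{clt}) break down, and what replaces it?

This paper answers both. We prove (\ref{slln}) under (\ref{model}) alone. We prove (\ref{clt}) when $r_n\sqrt{\log n}\to0$, show that this rate is sharp, and find the correct centering for slower regular decay, including the whole monotone class of Mittal and Ylvisaker. Thus (\ref{clt}) survives in a range where the maximum no longer behaves as in the i.i.d.\ case, and it cannot be obtained there by matching the records with i.i.d.\ records. Instead we write a weighted sum of record indicators as the divergence of a monotone vector field, which supplies a continuous compensator and an exact exponential identity.

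Section 2 contains this identity. Sections 3 and 4 apply it to the strong law and to the limit distribution. Auxiliary estimates are proved in the Appendix.

\section{A general identity}

Assume (\ref{model}). Then $r_*=\sup_{k\ge1}|r_k|<1$ and the covariance matrix of $(X_1,\ldots,X_n)$ is nonsingular [Brockwell and Davis (1991), Proposition 5.1.1]. For each $n$ we can therefore write
\[
X_t=\ip{h_t}{g},\qquad 1\le t\le n,
\]
where $h_1,\ldots,h_n$ are linearly independent unit vectors and $g$ is a standard normal vector in $\mathbb R^n$, determined by $X_1,\ldots,X_n$. Throughout,
\[
s=\log n,\qquad u=\sqrt{2s},\qquad h_0=0,\qquad X_0=0,\qquad M_t^\pm=\max_{0\le i\le t}(\pm X_i),\qquad M_t=M_t^+ .
\]
In the proofs we count only records with positive values. This changes $R_n$ by at most $\#\{t\ge1:M_t=0\}$, which has moments of all orders by Lemma \ref{Lpick}(a). For real $t$, $R_t$ means $R_{\lfloor t\rfloor}$.

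For a matrix $A$, let $\|A\|$ and $\|A\|_\HS$ be the operator and Hilbert--Schmidt norms, and let $\sym A=(A+A^\top)/2$. A Lipschitz map $w:\mathbb R^n\to\mathbb R^n$ is \emph{monotone} if $\ip{w(x)-w(y)}{x-y}\ge0$ for all $x,y$. Equivalently, its Jacobian matrix satisfies $\sym Dw\succeq0$ almost everywhere. Put
\begin{equation}\label{Ldef}
L(w)=\det\{I+Dw(g)\}\exp\{-\ip{g}{w(g)}-|w(g)|^2/2\}.
\end{equation}

Fix a level $x\ge0$ and weights $c_1\ge\cdots\ge c_n\ge1$. Define
\begin{equation}\label{field}
\Delta_t=(X_t-x\vee M_{t-1})^+,\qquad v(g)=\sum_{t=1}^nc_t\Delta_th_t .
\end{equation}
The set $\cT=\{t\le n:\Delta_t>0\}$ consists of the times of the records above $x$. For $t\in\cT$, let $t_-$ be the preceding element of $\cT$, or $0$ if there is none, and let $f_t=h_t-h_{t_-}$.

\begin{theorem}\label{Tgen}
Suppose that (\ref{model}) holds, and let $A=Dv(g)$.

{\rm(a)} Almost surely,
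\[
A=\sum_{t\in\cT}c_th_tf_t^\top\qquad\text{and}\qquad \sym A\succeq\frac12\sum_{t\in\cT}f_tf_t^\top .
\]
The map $v$ is monotone, and $EL(\theta v)=1$ for every $\theta\ge0$.

{\rm(b)} $E(\tr A-\ip gv)^2=E|v|^2+E\tr(A^2)$.

{\rm(c)} $\|R_n\|_p=O(\log n)$ for every $p<\infty$.
\end{theorem}

\begin{remark}
Take $x=0$ and $c_t=1$. Then
\begin{equation}\label{comp}
\tr A=\sum_{t\in\cT}(1-\ip{h_t}{h_{t_-}}),\qquad
\ip gv=\sum_tX_t\Delta_t=\frac12M_n^2+\frac12\sum_t\Delta_t^2 .
\end{equation}
When successive records are far apart, the first quantity is close to $R_n$. The theorem thus compares a sum of indicators with $M_n^2/2$, a continuous function of the data.
\end{remark}

\begin{remark}
Formula (\ref{Ldef}) is the finite-dimensional form of the density of Ramer (1974). Its use with monotone maps is treated by \"Ust\"unel and Zakai (2000). The smoothed maximum and the small Gaussian resampling in Section 3 are also standard devices; see Chatterjee (2014).
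\end{remark}

\begin{proof}[Proof of Theorem \ref{Tgen}]
The map $v$ is continuous and piecewise linear. Off a finite union of hyperplanes, $\nabla\Delta_t=f_t$ for $t\in\cT$ and $\nabla\Delta_t=0$ otherwise. This gives the formula for $A$. Next,
\[
\sym(h_tf_t^\top)=\tfrac12f_tf_t^\top+\tfrac12(h_th_t^\top-h_{t_-}h_{t_-}^\top).
\]
Multiply by $c_t$ and sum over $\cT$. Since $c_t$ is nonincreasing and $h_0=0$, summation by parts shows that the last terms add up to a nonnegative definite matrix. Part (a) now follows from Lemma \ref{Lcov}.

The variable $\ip gv-\tr A$ is the Gaussian divergence of $v$, and (b) is the usual isometry. Meyer's inequality gives, for $1<p<\infty$ and with $C_p$ independent of the dimension,
\[
\|\ip gv-\tr A\|_p\le C_p\bigl(\|\,|v|\,\|_p+\|\,\|A\|_\HS\|_p\bigr);
\]
see Nualart (2006), Propositions 1.3.1 and 1.5.4, for these two facts. Take $x=0$ and $c_t=1$. Then $\tr A\ge(1-r_*)R_n$, $|v|\le M_n$ and $0\le\ip gv\le M_n^2$. If $|r_k|\le\eta^2$ for $k\ge k_0$, then
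\[
\|A\|_\HS^2=\sum_{i,t\in\cT}\ip{h_i}{h_t}\ip{f_i}{f_t}\le4\eta^2R_n^2+8k_0R_n .
\]
A union bound gives $\|M_n\|_{2p}=O(\sqrt s)$. Hence
\[
(1-r_*)\|R_n\|_p\le O(s)+C_p\bigl\{2\eta\|R_n\|_p+(8k_0\|R_n\|_p)^{1/2}\bigr\}.
\]
Choosing $\eta$ with $2C_p\eta<1-r_*$ proves (c).
\end{proof}

\section{Strong law for the number of records}

This section makes no assumption on the speed or the regularity with which $r_k$ tends to zero.

\begin{theorem}\label{Tslln}
If (\ref{model}) holds, then $R_n/\log n\to1$ almost surely and in $L^p$ for every $p<\infty$. In particular, $ER_n\sim\log n$ and $a^{-1}\log T_a\to1$ almost surely.
\end{theorem}

\begin{proof}
By Theorem \ref{Tgen}(c), only the almost sure convergence needs proof. Since $R_n$ is nondecreasing, we may let $n$ run through $n_j=\lfloor\exp\exp\sqrt j\rfloor$, and we do so throughout. The symbols $O$ and $o$ refer to a fixed path outside a null set. Take $x=0$ and $c_t=1$ in (\ref{field}), and put
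\[
\ell=\log s,\qquad d=\lfloor\ell/4\rfloor,\qquad\theta=\ell^{1/10}/s,\qquad\Gamma=16\ell^{1/10}.
\]
By Lemma \ref{Lpick}(b), $M_n\sim u$ and $\max_{t\le n}\Delta_t=o(u)$. So (\ref{comp}) gives
\begin{equation}\label{S}
\sum_tX_t\Delta_t=s+o(s).
\end{equation}

The numbers $\ell^{-3}$ are summable over $j$. By the Markov inequality and the Borel--Cantelli lemma, any sequence of maps $w=w_n$ with $EL(w)=1$ satisfies
\begin{equation}\label{BC}
\log L(w)\le3\log\ell=o(\theta s)\qquad\text{eventually, a.s.}
\end{equation}
For $B\succeq0$, let $Q$ be the orthogonal projection onto the span of $d$ leading eigenvectors of $B$, and let $\bar Q=I-Q$. Then $\|\bar QB\|\le\tr B/d$. Suppose that $v$ is any monotone Lipschitz map with $|v|=O(u)$, and that $0\preceq B\preceq\sym Dv$ with $\tr B=O(s)$. Lemma \ref{Lmat}(b) gives
\[
\log\det(I+\theta Dv)\ge\frac{\theta\tr(\bar QB)}{1+\theta\tr B/d}=\theta\{\tr(\bar QB)-o(s)\}.
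\]
Applying (\ref{BC}) to $\theta v$, we obtain
\begin{equation}\label{key}
\tr(\bar QB)\le\ip gv+o(s).
\end{equation}

\emph{Step 1: the upper bound.} Let $v$ be as in (\ref{field}). Let $\cT_0$ consist of the first $\nu=\min(R_n,\lceil2s\rceil)$ record times, and let $B=\frac12\sum_{t\in\cT_0}f_tf_t^\top$. By Lemma \ref{Lpick}(c), the gaps between record times tend to infinity, so $\tr B=\nu+o(s)$. By Lemma \ref{Lsub},
\[
\tr(QB)\le2\sum_{t\in\cT_0}|Qh_t|^2=o(s).
\]
Now (\ref{S}) and (\ref{key}) give $\nu\le s+o(s)$, and therefore
\begin{equation}\label{upper}
R_n\le s+o(s).
\end{equation}

For the lower bound we need a map that moves the records downward. Such a map is not monotone, so we will make it a contraction. Steps 2--4 prepare for this.

\emph{Step 2: large jumps.} Let $\hat\Delta_t=M_t\wedge2u-M_{t-1}\wedge2u$ and
\[
w=-\theta\sum_t(\hat\Delta_t-\Gamma/u)^+h_t .
\]
At most $4s/\Gamma$ summands are nonzero. Each contributes to $Dw$ a rank-one matrix of norm at most $2\theta$. Hence $|\tr Dw|$ and $\|Dw\|_\HS$ are at most $8\theta s/\Gamma=1/2$. Also $|w|\le2\theta u\to0$. Lemmas \ref{Lcov} and \ref{Lmat}(a) and (\ref{BC}) apply. Since $M_n<2u$ eventually, they give
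\begin{equation}\label{big}
\sum_tX_t(\Delta_t-\Gamma/u)^+=o(s).
\end{equation}

\emph{Step 3: records with a clear lead.} Fix $\alpha\in(0,1)$. Put $K=25/(1-r_*)^2$, $\beta=Ku/\alpha^2$ and
\[
F_t=\beta^{-1}\log\sum_{i=0}^te^{\beta X_i},\qquad q_t=e^{\beta(X_t-F_t)} .
\]
We claim that, eventually,
\begin{equation}\label{soft}
\sum_{t=1}^nq_t\le Ks\qquad\text{and}\qquad\sum_{t:\,q_t\le1/2}\Delta_t\le\alpha^2u .
\end{equation}
The gradient $\bar h_t=\nabla F_t$ is a convex combination of $h_0,\ldots,h_t$. With $\bar f_t=h_t-\bar h_{t-1}$, we have $\bar h_t-\bar h_{t-1}=q_t\bar f_t$. Hence the map $\bar v=\sum_t(F_t-F_{t-1})h_t$ satisfies
\[
\sym D\bar v=\frac12\bar h_n\bar h_n^\top+\sum_tq_t\Bigl(1-\frac{q_t}2\Bigr)\bar f_t\bar f_t^\top\succeq\frac12\sum_tq_t\bar f_t\bar f_t^\top .
\]
Moreover $|\bar v|\le F_n\le M_n+\beta^{-1}\log(n+1)$, so that $\ip g{\bar v}\le M_nF_n\le3s+o(s)$.

Let $k\le n$ be the largest integer with $\sum_{t=1}^kq_t\le Ks$, and take $B=\frac12\sum_{t=1}^kq_t\bar f_t\bar f_t^\top$. We have
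\[
|\bar Q\bar f_t|\ge\ip{\bar Qh_t}{\bar f_t}\ge1-r_*-2|Qh_t| .
\]
By Lemma \ref{Lsub}, this is at least $(1-r_*)/2$ for all but $\sqrt s$ values of $t$. So (\ref{key}) gives $\sum_{t=1}^kq_t\le24s/(1-r_*)^2+o(s)$. Since $q_t\le1$, this forces $k=n$, which is the first claim.

If $q_t\le1/2$, then $F_t-F_{t-1}=-\beta^{-1}\log(1-q_t)\le2q_t/\beta$. If $q_t>1/2$, then
\[
F_t-F_{t-1}=X_t-F_{t-1}-\beta^{-1}\log q_t\le\Delta_t+2q_t/\beta .
\]
Summing, we find $\sum_t\Delta_t=M_n\le F_n\le\sum_{q_t>1/2}\Delta_t+2Ks/\beta$. As $2Ks/\beta=\alpha^2u$, the second claim follows.

\emph{Step 4: a small set of candidates.} Let $g'$ be a standard normal vector independent of $\{X_t\}$, and let $X_t'=\ip{h_t}{g'}$. Write $P'$ and $E'$ for integration over $g'$ alone. Define $\kappa,\sigma,\tau>0$ by
\[
\kappa^2=(\log\ell)/40,\qquad\sigma^2+\tau^2=1,\qquad\beta\sigma/\tau=\kappa .
\]
Then $\sigma u\sim\alpha^2\kappa/K\to\infty$. The vectors
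\[
g^\circ=\tau g-\sigma g'\qquad\text{and}\qquad z=\sigma g+\tau g'
\]
are independent and standard normal, and $g=\tau g^\circ+\sigma z$.

Let $q_t^\circ$ be $q_t$ evaluated at $g^\circ/\tau$ in place of $g$. Then $q_t/q_t^\circ$ is a convex combination of the variables $e^{-\kappa(X_i'-X_t')}$, $0\le i\le t$, with weights depending on $g$ only. Using also the convexity of $1/x$, we get
\begin{equation}\label{ratio}
E'(q_t/q_t^\circ)\le e^{2\kappa^2}=\ell^{1/20},\qquad E'(q_t^\circ/q_t)\le\ell^{1/20}.
\end{equation}
Let $\cC_0=\{1\le t\le n:q_t^\circ\ge\ell^{-1/10}\}$ and $N=\ell^{1/5}s$. Put $\cC=\cC_0$ if $|\cC_0|\le N$, and $\cC=\varnothing$ otherwise. The set $\cC$ is a function of $g^\circ$. By (\ref{soft}) and (\ref{ratio}), $E'|\cC_0|\le K\ell^{3/20}s=o(N)$, and $P'(t\notin\cC_0)\le2\ell^{-1/20}$ whenever $q_t>1/2$. Hence, for almost every path, with $P'$-probability tending to one,
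\begin{equation}\label{cand}
\sum_{t\notin\cC}\Delta_t\le2\alpha^2u\qquad\text{and}\qquad\sum_{t:\,|X_t'|>\alpha\sigma u}\Delta_t\le\alpha^2u .
\end{equation}

\emph{Step 5: the contraction.} Condition on $g^\circ$ and regard $X_t=\ip{h_t}{\tau g^\circ+\sigma z}$ as a function of $z$. Let $Q$ now be the projection attached to $B=\sum_{t\in\cC}h_th_t^\top$, so that $\|\bar QB\|\le N/d$. For $t\in\cC$, let $p(t)$ maximize $X_i$ over $i\in\cC\cup\{0\}$, $i<t$. Put
\[
\Delta_t^\cC=(X_t-X_{p(t)})^+\ge\Delta_t,\qquad\delta_t=(\Delta_t^\cC-\alpha/u)^+\wedge(\Gamma/u),\qquad Z_t=\ip{\bar Qh_t}z .
\]
With $\psi(y)=y^+\wedge1$, define the Lipschitz map
\[
w(z)=-\frac\theta\sigma\sum_{t\in\cC}\delta_t\psi(Z_t)\bar Qh_t .
\]
Its Jacobian matrix is $Dw=-\theta\sum_{t\in\cC}\bar Qh_te_t^\top$, where
\[
e_t=\psi(Z_t)I(0<\delta_t<\Gamma/u)(h_t-h_{p(t)})+\sigma^{-1}\delta_t\psi'(Z_t)\bar Qh_t .
\]
For large $n$ we have $\delta_t/\sigma\le\Gamma$ and $|e_t|\le2+\Gamma$. Therefore, uniformly in $g^\circ$ and $z$,
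\[
|w|\vee\|Dw\|_\HS\le\theta(N/d)^{1/2}N^{1/2}(2+\Gamma)=O(\ell^{-1/10}).
\]
Apply Lemmas \ref{Lcov} and \ref{Lmat}(a) with $z$ in place of $g$. By the Markov inequality, with probability at least $1-\ell^{-3}$,
\begin{equation}\label{contr}
-\ip zw\le-\tr Dw+3\log\ell+1 .
\end{equation}

Next, $\sigma^2u^2$ is asymptotically a fixed positive multiple of $\log\ell$. So there is a constant $\eta>0$ such that, for large $n$, $|Qh_t|\le\eta$ implies $P(|\ip{Qh_t}z|>\alpha\sigma u\mid g^\circ)\le\ell^{-5}$. By Lemma \ref{Lsub}, the count in the next display has mean at most $\sqrt s+N\ell^{-5}\le s\ell^{-4}$. Thus, with probability at least $1-\ell^{-3}$,
\begin{equation}\label{coll}
\#\{t\in\cC:|\ip{Qh_t}z|>\alpha\sigma u\}\le s/\ell .
\end{equation}
The failure probabilities of (\ref{contr}) and (\ref{coll}) are summable over $j$, so their $P'$-probabilities tend to zero for almost every path. For such a path and all large $j$, we can therefore choose $g'$ for which (\ref{cand})--(\ref{coll}) all hold. We fix this choice and estimate the two sides of (\ref{contr}).

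\emph{Step 6: the lower bound.} Since $\sigma^{-1}\sum_t\delta_t\le M_n/\sigma=o(s)$,
\[
-\theta^{-1}\tr Dw\le\sum_{t\in\cC:\,\delta_t>0}|\ip{\bar Qh_t}{h_t-h_{p(t)}}|+o(s).
\]
By (\ref{cand}), $\sum_{t\in\cC}(\Delta_t^\cC-\Delta_t)\le M_n-\sum_{t\in\cC}\Delta_t\le2\alpha^2u$. So at most $4\alpha s$ indices have $\Delta_t^\cC-\Delta_t>\alpha/u$, and each contributes at most $2$. Every other index with $\delta_t>0$ is a record time and satisfies $X_{p(t)}\ge M_{t-1}-1$. It contributes at most $1+|\ip{h_t}{h_{p(t)}}|+2|Qh_t|$. Lemmas \ref{Lsub} and \ref{Lpick}(c), together with (\ref{upper}), now give
\begin{equation}\label{trace}
-\theta^{-1}\tr Dw\le R_n+8\alpha s+o(s).
\end{equation}

Let $\delta_t^0=(\Delta_t-\alpha/u)^+\wedge(\Gamma/u)$ for $t\le n$. By (\ref{S}), (\ref{upper}) and (\ref{big}),
\[
\sum_t\delta_t^0X_t\ge(1-\alpha)s-o(s).
\]
Let $\mathcal D$ be the set of $t\in\cC$ for which $|X_t'|$ and $|\ip{Qh_t}z|$ are both at most $\alpha\sigma u$. By (\ref{cand}) and (\ref{coll}),
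\[
\sum_{t\notin\mathcal D}\delta_t^0\le3\alpha^2u+\frac{s\Gamma}{\ell u}\le4\alpha^2u .
\]
For $t\in\mathcal D$ we have $\delta_t\ge\delta_t^0$ and $Z_t=\sigma X_t+\tau X_t'-\ip{Qh_t}z\ge\sigma(X_t-2\alpha u)$. Since $y\psi(y)\ge(y-1)^+$,
\[
-\theta^{-1}\ip zw\ge\sum_{t\in\mathcal D}\delta_t^0(X_t-2\alpha u-\sigma^{-1})\ge(1-\alpha-8\alpha^2-4\alpha)s-o(s).
\]
Combined with (\ref{contr}) and (\ref{trace}), this gives $R_n\ge(1-21\alpha)s-o(s)$. Let $\alpha\downarrow0$ along a sequence to complete the proof.
\end{proof}

For Gaussian sequences, the condition $r_k\to0$ is equivalent to mixing in the sense of ergodic theory. It cannot be relaxed to ergodicity.

\begin{proposition}
There is an ergodic stationary Gaussian sequence such that $P(R_n\ge\sqrt n)>1/4$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Here $R_n$ counts all records. The possible spectral measures are the symmetric probability measures on the circle, and they form a compact metric space. The nonatomic ones give the ergodic sequences [Maruyama (1949)] and form a dense $G_\delta$ set. Let $U_k$ be the set of measures for which $P(R_n\ge\sqrt n)>1/4$ for some $n\ge k$. It is open, because $\{R_n\ge\sqrt n\}$ is an open subset of $\mathbb R^n$. By Baire's theorem it suffices to show that $U_k$ is dense.

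Spectral measures of periodic sequences are dense. Let $\{Y_t\}$ have period $p$, fix $n\ge k\vee4p^2$, and consider
\[
X_t=\sqrt{1-\eta}\,Y_t+\sqrt\eta\,(\xi\cos\omega t+\xi'\sin\omega t),
\]
where $\xi,\xi'$ are independent standard normal variables, independent of $\{Y_t\}$. As $\omega\downarrow0$, the probability that the second summand is strictly increasing on $[1,n]$ tends to $1/2$. On that event every block of $p$ consecutive times contains a record, so $R_n\ge\lfloor n/p\rfloor\ge\sqrt n$. Since $\eta>0$ is arbitrary, $U_k$ is dense.
\end{proof}

\section{Limit distribution of the number of records}

We now allow the correlations to consist of a regular part, which may decay arbitrarily slowly, and an irregular part that is small compared with $(\log k)^{-1/2}$.

\begin{assumption}\label{As}
There is a nonincreasing, absolutely continuous function $\rho:[0,\infty)\to[0,1/2]$, with $\rho(y)\to0$ and $y\rho'(y)\to0$ as $y\to\infty$, such that
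\[
r_k=\rho(\log k)+o\bigl((\log k)^{-1/2}\bigr).
\]
\end{assumption}

The choice $\rho=0$ covers every sequence with $r_k\sqrt{\log k}\to0$, and in particular Berman's condition. The assumption also holds in the setting of Mittal and Ylvisaker (1975), where $r_k\downarrow0$ and $r_k\log k$ is eventually nondecreasing. Indeed, in that case $0\le r_k-r_{k'}\le r_k\log(k'/k)/\log k'$ for large $k\le k'$, and one can take $\rho(y)=\int_y^{y+1}r_{\lfloor e^a\rfloor}\,da$ for large $y$. Define
\[
m(y)=\sqrt{2y\{1-\rho(y)\}},\qquad b(y)=\int_0^y\frac{d\{m^2(a)/2\}}{1-\rho(a)}=y+\int_0^y\frac{a|\rho'(a)|}{1-\rho(a)}\,da .
\]
Both functions are increasing, with $m'(y)\sim(2y)^{-1/2}$ and $b'(y)\to1$.

\begin{theorem}\label{Tclt}
Under Assumption \ref{As},
\[
\frac1{\sqrt{\log n}}\bigl(R_n^+-b(\log n),\ R_n^--b(\log n)\bigr)\tol N(0,I_2).
\]
\end{theorem}

The proof needs two facts about high values of the series. Call $t\ge1$ a \emph{near-record time} if $X_t\ge M_t^+-1/20$ or $-X_t\ge M_t^--1/20$. Let $t_*$ be the supremum of the near-record times $t$ for which some near-record time $i<t$ satisfies $t-i<te^{-\sqrt{\log t}}$. Put $t_*=1$ if there are none. The following lemma is proved in the Appendix.

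\begin{lemma}\label{Lmax}
Under Assumption \ref{As}:

{\rm(a)} $M_n^\pm-m(\log n)\to0$ almost surely;

{\rm(b)} $P(\log t_*>y)\le Ce^{-\sqrt y/4}$ for some constant $C$ and all $y\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Tclt}]
Fix $\varepsilon\in[0,1)$ and $\lambda=(\lambda_+,\lambda_-)\in[0,\infty)^2$. In (\ref{field}) take
\[
x=m(\varepsilon s),\qquad c_t=\frac1{1-\rho_t},\qquad\text{where }\rho_t=\rho(\log t).
\]
Call the resulting map $v^+$, and let $v^-$ be the same map built from $\{-h_t\}$. Let $v=\lambda_+v^++\lambda_-v^-$. By Theorem \ref{Tgen}(a), $v$ is monotone.

Let $N^\pm$ be the number of records of $\{\pm X_t\}$ above $x$ up to time $n$. In this proof $\cT$ is the union of the two disjoint sets of their times, where a type with $\lambda_\pm=0$ is omitted. For $t\in\cT$, let $\lambda_t$ be $\lambda_+$ or $\lambda_-$ according to its type, and let $t_-$ be its predecessor of the same type. Then
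\[
A=Dv=\sum_{t\in\cT}\lambda_tc_th_tf_t^\top,\qquad\sym A\succeq\frac12\sum_{t\in\cT}\lambda_tf_tf_t^\top .
\]
By a \emph{small perturbation} we mean a sequence of absolutely continuous random vectors $\tilde g$ such that $|\tilde g-g|\to0$ almost surely. Replacing $g$ by $\tilde g$ changes $X_1,\ldots,X_n$ uniformly by $o(1)$.

\emph{Step 1: the compensator.} Almost surely, both at $g$ and at any small perturbation,
\begin{equation}\label{gv}
\ip gv=(\lambda_++\lambda_-)\{b(s)-b(\varepsilon s)\}+o(\sqrt s),\qquad|v|^2=o(s).
\end{equation}
It suffices to treat $v^+$. We have
\[
\ip g{v^+}=\frac12\sum_tc_t\{(x\vee M_t)^2-(x\vee M_{t-1})^2\}+\frac12\sum_tc_t\Delta_t^2 .
\]
By Lemma \ref{Lmax}(a), the jumps $\Delta_t$ are bounded and tend to zero as $t,n\to\infty$. Their sum is $O(\sqrt s)$, so $\sum_t\Delta_t^2=o(\sqrt s)$. The same lemma gives
\[
\max_{1\le t\le n}|(x\vee M_t)^2-m^2(\varepsilon s\vee\log t)|=o(\sqrt s).
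\]
The sequence $c_t$ has total variation at most $1$. Summation by parts therefore gives the first assertion of (\ref{gv}); replacing the resulting sum by the integral that defines $b$ costs $O(1)$. If $|r_k|\le\eta$ for $k\ge k_0$, then $|v^+|^2\le4\eta M_n^2+8k_0\sum_t\Delta_t^2$. This gives the second assertion.

\emph{Step 2: the Jacobian matrix.} By Assumption \ref{As}, there is a nonincreasing function $\omega_0(t)=o((\log t)^{-1/2})$, bounded by $2$, such that $|r_k-\rho_t|\le\omega_0(t)$ for $te^{-\sqrt{\log t}}\le k\le t$. Put $\omega(t)=\omega_0(t)$ for $t>t_*$ and $\omega(t)=2$ otherwise. The elements of $\cT$ are near-record times of $\{X_t\}$. For large $n$ this remains true when $\cT$ is computed at a small perturbation. Hence, for $i,t\in\cT$,
\begin{equation}\label{gram}
\ip{h_i}{h_t}=(1-\rho_t)I(i=t)+\rho_{i\vee t}+E_{it},\qquad E_{tt}=0,\quad|E_{it}|\le\omega(i\vee t).
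\end{equation}
The matrix $A$ has the same nonzero eigenvalues, with multiplicities, as
\[
G=\bigl(\lambda_tc_t\ip{h_i-h_{i_-}}{h_t}\bigr)_{i,t\in\cT}.
\]
The three terms in (\ref{gram}) give a decomposition $G=G_1+G_2+G_3$, where all three are taken to be zero for the index $0$.

The matrix $G_1$ has entries $\lambda_t\{I(i=t)-I(i_-=t)\}$. It is triangular with diagonal $(\lambda_t)$, and $\|G_1\|\le2\max\lambda_\pm$. Since $\rho$ is monotone, the absolute values in column $t$ of $G_2$ add up to at most $4\lambda_tc_t\rho_t$, and at most two diagonal entries of $G_2$ are nonzero. Consequently, with $C$ depending only on $\lambda$,
\begin{equation}\label{G}
\begin{split}
\|G-G_1\|_\HS^2&\le C\sum_{t\in\cT}\rho_t^2+C\sum_{i,t\in\cT}\omega^2(i\vee t),\\
|\tr(G-G_1)|&\le C+C\sum_{t\in\cT}\omega(t).
\end{split}
\end{equation}
The same bounds hold when $\cT$ is replaced by an initial segment of it.

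\emph{Step 3: tightness.} Take $\varepsilon=0$ and $\lambda=(1,0)$. Theorem \ref{Tslln} gives $\log T_a\sim a$, so (\ref{G}) yields $\tr A=R_n+o(\sqrt s)$ almost surely. Grouping the pairs $(i,t)$ according to the dyadic interval containing $\log(i\vee t)$, we also get
\[
\tr(A^2)\le\|G\|_\HS^2\le C'\Bigl\{R_n+R_{t_*}^2+\sum_{k\ge0:\,2^{k-1}\le s}2^{-k}R_{\exp(2^k)}^2\Bigr\}
\]
for a constant $C'$. By Theorem \ref{Tgen}(c) and Lemma \ref{Lmax}(b),
\[
ER_{t_*}^2\le1+\sum_{j\ge1}\|R_{e^j}\|_4^2\,P(t_*>e^{j-1})^{1/2}<\infty ,
\]
and hence $E\tr(A^2)\le O(s)$. Also $E|v|^2\le4EM_n^2=O(s)$. Theorem \ref{Tgen}(b) and (\ref{gv}), together with symmetry, now give
\begin{equation}\label{tight}
R_n^\pm-b(s)=O_p(\sqrt s).
\end{equation}

\emph{Step 4: expansion of the density.} From now on $\varepsilon>0$ and $\lambda_\pm>0$. Put
\[
\theta=s^{-1/2},\qquad L_k=L(k\theta v)\quad(k=1,2),
\]
\[
W_n^\pm=\theta\{N^\pm-b(s)+b(\varepsilon s)\},\qquad V_n=(\lambda_+^2N^++\lambda_-^2N^-)/s .
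\]
By Lemma \ref{Lcov}, $EL_1=EL_2=1$. By Lemma \ref{Lmax}(a), eventually every $t\in\cT$ has $\log t\ge\varepsilon s/2$. Hence $\rho_t=o(1)$ and $\omega(t)=o(s^{-1/2})$ uniformly on $\cT$.

Let $K$ be any constant. If $|\cT|\le Ks$, then (\ref{G}) shows that $\|G-G_1\|_\HS$ and $\tr(G-G_1)$ are $o(\sqrt s)$. It follows that $\theta\|G\|\to0$, that $\theta\|G\|_\HS=O(1)$, and that $\theta^2\tr(G^2)=V_n+o(1)$. Lemma \ref{Lmat}(a) and (\ref{gv}) give
\begin{equation}\label{exp}
\log L_k=k\ip\lambda{W_n}-k^2V_n/2+o(1)\qquad\text{on }\{|\cT|\le Ks\}.
\end{equation}
This holds almost surely, both at $g$ and at any small perturbation.

\emph{Step 5: uniform integrability of $L_1$.} Let $\tilde g$ solve $\tilde g+\theta v(\tilde g)=g$. By Lemma \ref{Lcov} and (\ref{gv}), $|\tilde g-g|\le\theta|v(g)|\to0$. So $\tilde g$ is a small perturbation. Its law has density $L_1$ with respect to that of $g$. Use a tilde for quantities evaluated at $\tilde g$. Then
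\begin{equation}\label{tilt}
E\{L_1I(L_1>a)\}=P(\tilde L_1>a),\qquad E(\tilde L_2/\tilde L_1)=EL_2=1 .
\end{equation}

Let $\lambda_0=\min\lambda_\pm$ and $K=2(\lambda_++\lambda_-)/\lambda_0$. On the event $|\tilde\cT|>Ks$, let $B=\frac12\lambda_0\sum f_tf_t^\top$, summed over the first $\lceil Ks\rceil$ elements of $\tilde\cT$. By (\ref{gram}), $\tr B=\lambda_0Ks+o(s)$. Since $\ip{f_i}{f_t}=\ip{f_i}{h_t}-\ip{f_i}{h_{t_-}}$, the bound (\ref{G}) for this initial segment gives $\|B\|_\HS^2=O(s)$. By Lemma \ref{Lmat}(b) and (\ref{gv}), on this event
\[
\begin{split}
\log(\tilde L_2/\tilde L_1)&\ge\theta\{\tr B-2\theta\|B\|_\HS^2-\ip{\tilde g}{\tilde v}\}-\tfrac32\theta^2|\tilde v|^2\\
&\ge\{\lambda_++\lambda_--o(1)\}\sqrt s .
\end{split}
\]
In view of (\ref{tilt}), $P(|\tilde\cT|>Ks)\to0$. On the complementary event, (\ref{exp}) gives
\[
\log\tilde L_1=\log(\tilde L_2/\tilde L_1)+\tilde V_n+o(1),\qquad\tilde V_n\le K|\lambda|^2 .
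\]
Using (\ref{tilt}) again, we find $\limsup_nE\{L_1I(L_1>a)\}=O(1/a)$. Thus the sequence $L_1$ is uniformly integrable.

\emph{Step 6: identification of the limit.} Since $m(y\pm\sqrt y)-m(y)\to\pm2^{-1/2}$, Lemma \ref{Lmax}(a) shows that eventually
\begin{equation}\label{sand}
R^\pm_{\exp(\varepsilon s-\sqrt{\varepsilon s})}\le R_n^\pm-N^\pm\le R^\pm_{\exp(\varepsilon s+\sqrt{\varepsilon s})}.
\end{equation}
By Theorem \ref{Tslln}, $N^\pm/s\to1-\varepsilon$ almost surely. By (\ref{tight}) and (\ref{sand}), there is a function $\pi$, independent of $\varepsilon$ and tending to zero at infinity, such that
\begin{equation}\label{early}
\limsup_nP\bigl\{|R_n^\pm-N^\pm-b(\varepsilon s)|>a\sqrt{\varepsilon s}\bigr\}\le\pi(a).
\end{equation}
In particular, $W_n$ is tight. Let $W$ be a subsequential limit in distribution. By (\ref{exp}), Step 5 and the identity $EL_1=1$,
\[
Ee^{\ip\lambda W}=e^{(1-\varepsilon)|\lambda|^2/2}\qquad\text{for all }\lambda\in(0,\infty)^2 .
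\]
A Laplace transform that is finite on an open set determines the law. Hence $W_n\tol N(0,(1-\varepsilon)I_2)$. Letting $\varepsilon\downarrow0$ and using (\ref{early}) proves the theorem.
\end{proof}

Take $\rho(y)=\gamma y^{-1/2}$ for large $y$. Then $b(s)=s+\gamma\sqrt s+o(\sqrt s)$. Since $\{T_a\le n\}=\{R_n\ge a\}$, we obtain the following result.

\begin{corollary}\label{Cgamma}
If $r_n\sqrt{\log n}\to\gamma\in[0,\infty)$, then
\[
\frac{R_n-\log n}{\sqrt{\log n}}\tol N(\gamma,1)\qquad\text{and}\qquad\frac{\log T_a-a}{\sqrt a}\tol N(-\gamma,1).
\]
\end{corollary}

\begin{remark}
Every $\gamma>0$ occurs. For large $k_0$, the sequence with $r_0=1$ and $r_k=\gamma\{\log(k+k_0)\}^{-1/2}$, $k\ge1$, is convex and decreasing, so it is an autocorrelation function by P\'olya's criterion. Thus (\ref{clt}) holds whenever $r_n=o((\log n)^{-1/2})$, and $o$ cannot be replaced by $O$. If $r_n=(\log n)^{-a}$ for large $n$, with $0<a<1/2$, the excess $b(\log n)-\log n$ is asymptotic to $a(1-a)^{-1}(\log n)^{1-a}$ and dominates the fluctuations.
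\end{remark}

The centering in Theorem \ref{Tclt} is the same for upper and lower records, so it cancels in their difference.

\begin{corollary}
Under Assumption \ref{As}, $(R_n^+-R_n^-)/\sqrt{2\log n}\tol N(0,1)$.
\end{corollary}

\begin{remark}
This is the trend statistic of Foster and Stuart (1954). Its i.i.d.\ critical values are therefore asymptotically correct for every strictly increasing transform of a series satisfying Assumption \ref{As}, and neither the memory parameter nor the marginal law has to be estimated. We have not proved a central limit theorem under (\ref{model}) alone. Whether some deterministic centering works for all irregular correlations outside Assumption \ref{As} is left open.
\end{remark}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section*{Appendix: Technical lemmas}

\begin{lemma}\label{Lcov}
Let $w$ be Lipschitz, and suppose that it is monotone or has Lipschitz constant at most $1/2$. Then $\Psi(x)=x+w(x)$ is a bijection of $\mathbb R^n$, $L(w)>0$ almost surely, and the law of $\Psi^{-1}(g)$ has density $L(w)$ with respect to that of $g$. In particular, $EL(w)=1$. In the monotone case, $|\Psi^{-1}(g)-g|\le|w(g)|$.
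\end{lemma}

\begin{proof}
We have $\ip{\Psi(x)-\Psi(y)}{x-y}\ge c|x-y|^2$, with $c=1$ in the first case and $c=1/2$ in the second. So $\Psi$ is injective with closed range. By invariance of domain it is onto, and $\Psi^{-1}$ has Lipschitz constant $1/c$. The eigenvalues of $I+Dw$ have positive real parts, so its determinant is positive. Let $\varphi$ be the standard normal density. The change of variables formula gives, for Borel sets $S$,
\[
P\{g\in\Psi(S)\}=\int_S\varphi(\Psi(x))\det\{I+Dw(x)\}\,dx=E\{L(w)I(g\in S)\}.
\]
When $c=1$, we also have $|\Psi^{-1}(g)-\Psi^{-1}(\Psi(g))|\le|g-\Psi(g)|=|w(g)|$.
\end{proof}

\begin{lemma}\label{Lmat}
{\rm(a)} If $\|A\|\le1/2$, then
\[
|\log\det(I+A)-\tr A+\tfrac12\tr(A^2)|\le\|A\|\,\|A\|_\HS^2 ,
\]
and hence $\log\det(I+A)\ge\tr A-\|A\|_\HS^2$.

{\rm(b)} If $\sym A\succeq B\succeq0$ and $0\le\theta_1\le\theta_2$, then
\[
\log\frac{\det(I+\theta_2A)}{\det(I+\theta_1A)}\ge(\theta_2-\theta_1)\tr\{B(I+\theta_2B)^{-1}\}\ge(\theta_2-\theta_1)(\tr B-\theta_2\|B\|_\HS^2).
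\]
\end{lemma}

\begin{proof}
Part (a) follows from the logarithmic series and the bound $|\tr(A^k)|\le\|A\|^{k-2}\|A\|_\HS^2$, $k\ge2$.

For (b), let $\theta>0$, $S=I+\theta B$ and $y=(I+\theta A)^{-1}x$. Then
\[
\ip{Sy}y\le\ip xy\le\ip{S^{-1}x}x^{1/2}\ip{Sy}y^{1/2},
\]
so $\ip xy\le\ip{S^{-1}x}x$. Therefore $\tr(I+\theta A)^{-1}\le\tr S^{-1}$, and
\[
\frac d{d\theta}\log\det(I+\theta A)=\frac1\theta\tr\{I-(I+\theta A)^{-1}\}\ge\tr\{B(I+\theta B)^{-1}\}.
\]
The right side is nonincreasing in $\theta$, which gives the first inequality. The second follows from $a/(1+\theta a)\ge a-\theta a^2$ for $a\ge0$.
\end{proof}

\begin{lemma}\label{Lsub}
Assume (\ref{model}) and let $\eta>0$. For all large $n$, every orthogonal projection $Q$ of rank at most $(\log s)/4$ satisfies $\#\{t\le n:|Qh_t|>\eta\}\le\sqrt s$.
\end{lemma}

\begin{proof}
Choose $k_0$ such that $|r_k|\le\eta^2/8$ for $k\ge k_0$. For a unit vector $e$, the set $J_e=\{t:\ip{h_t}e\ge\eta/2\}$ satisfies
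\[
\eta^2|J_e|^2/4\le\Bigl|\sum_{t\in J_e}h_t\Bigr|^2\le\eta^2|J_e|^2/8+2k_0|J_e| .
\]
So $|J_e|\le16k_0/\eta^2$. The unit sphere in the range of $Q$ has a $1/2$-net with at most $5^{(\log s)/4}=o(\sqrt s)$ points. If $|Qh_t|>\eta$, then $t\in J_e$ for some $e$ in this net.
\end{proof}

Part (b) of the next lemma is the theorem of Pickands (1967). We include the short proof because part (a) is also needed.

\begin{lemma}\label{Lpick}
Assume (\ref{model}).

{\rm(a)} $P\{M_n\le(1-2\eta)u\}=O(n^{-p})$ for all $\eta\in(0,1/2)$ and $p>0$.

{\rm(b)} $M_n/u\to1$ almost surely.

{\rm(c)} Almost surely, for each $k\ge1$, only finitely many $t>k$ satisfy $X_t\wedge X_{t-k}\ge M_{t-1}-1$.
\end{lemma}

\begin{proof}
Let $0<\epsilon<\eta$, choose $k_0$ with $r_k\le\epsilon$ for $k\ge k_0$, and let $\xi_0,\xi_1,\ldots$ be i.i.d.\ standard normal. Slepian's (1962) inequality states that raising the correlations of a standardized Gaussian vector raises the distribution function of its maximum. Comparing $X_{ik_0}$ with $\sqrt{1-\epsilon}\,\xi_i+\sqrt\epsilon\,\xi_0$, we bound the probability in (a) by
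\[
P\Bigl\{\sqrt{1-\epsilon}\max_{1\le i\le n/k_0}\xi_i\le(1-\eta)u\Bigr\}+P(\sqrt\epsilon\,\xi_0\le-\eta u)\le e^{-n^c}+n^{-\eta^2/\epsilon}
\]
for some $c>0$ and large $n$. This proves (a). Part (b) follows from (a), the bound $P\{X_n>(1+\eta)u\}\le n^{-(1+\eta)^2}$ and the Borel--Cantelli lemma. Finally,
\[
P\{X_t+X_{t-k}\ge2(1-\eta)\sqrt{2\log t}\}\le t^{-2(1-\eta)^2/(1+r_*)} ,
\]
which is summable for small $\eta$. Together with (b), this proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmax}]
As in McCormick (1980), we center at the sample mean $\bar X=n^{-1}\sum_{t=1}^nX_t$. Let $\bar r=(1+r_*)/2$, and fix $c>0$ with $1+2c<2/(1+\bar r)$. By Assumption \ref{As}, uniformly for $n^c\le k\le n$,
\[
|r_k-\rho(s)|=o(1)\{\log(n/k)+\sqrt s\}/s .
\]
Averaging over $k$ gives $\operatorname{cov}(X_t,\bar X)=\rho(s)+o(s^{-1/2})$ uniformly in $t\le n$. Hence
\[
\operatorname{cov}(X_i-\bar X,X_t-\bar X)=r_{|t-i|}-\rho(s)+o(s^{-1/2}).
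\]
Let $\xi_t$ be $X_t-\bar X$ divided by its standard deviation, which equals $\sqrt{1-\rho(s)}+o(s^{-1/2})$ uniformly in $t$. For large $n$ and some positive $\epsilon_n\to0$, the correlations $\hat r_{it}$ of these variables satisfy
\begin{equation}\label{rhat}
|\hat r_{it}|\le\bar r\quad\text{if }i\ne t,\qquad
|\hat r_{it}|\le\epsilon_n\frac{\log(n/k)+\sqrt s}s\quad\text{if }k=|t-i|\ge n^c .
\end{equation}

Let $\zeta_1,\zeta_2\in[0,\sqrt s]$, $y=\sqrt{2(s-\zeta_1)}$ and $J=\lfloor ne^{-\zeta_2}\rfloor$. Considering the four sums $\pm\xi_i\pm\xi_t$, we get
\[
P(|\xi_i|\wedge|\xi_t|\ge y)\le4e^{-y^2/(1+|\hat r_{it}|)}\le4e^{-y^2+2s|\hat r_{it}|}.
\]
Use the first bound for $|t-i|<n^c$ and the second otherwise. By (\ref{rhat}), uniformly in $t$,
\begin{equation}\label{pairs}
\begin{split}
\sum_{i:\,0<|t-i|\le J}P(|\xi_i|\wedge|\xi_t|\ge y)
&\le n^{-1-c+o(1)}+8n^{-2}e^{2\zeta_1+2\epsilon_n\sqrt s}\sum_{k=1}^J(n/k)^{2\epsilon_n}\\
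&\le n^{-1}e^{2\zeta_1-\zeta_2+o(\sqrt s)} .
\end{split}
\end{equation}

We next show that, for fixed $\eta\in(0,1)$ and large $n$,
\begin{equation}\label{low}
P\Bigl(\max_{t\le n/4}\xi_t\le u-3\eta\Bigr)\le e^{-\sqrt s}.
\end{equation}
Take $\zeta_1=\zeta_2=\zeta=\eta\sqrt s$, so that $y\ge u-\eta$. Let $Y$ count the indices with $\xi_t\ge y$ in a block of $J$ consecutive times. Then $e^{-o(\sqrt s)}\le EY\le1$, and $EY^2\le e^{o(\sqrt s)}$ by (\ref{pairs}). Hence $P(Y>0)\ge(EY)^2/EY^2\ge e^{-o(\sqrt s)}$.

Place $\lfloor e^\zeta/8\rfloor$ such blocks in $[1,n/4]$, separated by gaps of length $J$. By (\ref{rhat}), correlations between different blocks are at most $\epsilon'=2\epsilon_n/\sqrt s$. Let $\{\xi_t^*\}$ have the same law as $\{\xi_t\}$ on each block, with independent blocks, and let $Z$ be an independent standard normal variable. All correlations of $\sqrt{1-\epsilon'}\,\xi_t^*+\sqrt{\epsilon'}Z$ are at least those of $\xi_t$. Since $y\epsilon'\to0$, Slepian's inequality bounds the left side of (\ref{low}) by
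\[
P\Bigl(\max_t\xi_t^*<y\Bigr)+P(\sqrt{\epsilon'}Z\le-\eta)\le\exp(-e^{\zeta/2})+\exp\{-\eta^2\sqrt s/(4\epsilon_n)\}.
\]
This proves (\ref{low}).

We also have $P(\max_{t\le n}|\xi_t|>u+\eta)\le2e^{-\eta u}$. By the Borel--Cantelli lemma, $\max_{t\le n}\xi_t-u\to0$ almost surely along $n=3^j$. The ergodic theorem gives $\bar X\to0$. So $M_n-m(s)\to0$ along this sequence. Since $M_n$ is nondecreasing and $m'(a)\to0$, part (a) follows, for both signs by symmetry.

For (b), suppose that $\max_{t\le n/4}\xi_t$ and $\max_{t\le n/4}(-\xi_t)$ both exceed $u-1/20$. By (\ref{low}), this fails with probability at most $2e^{-\sqrt s}$. For large $n$, every near-record time $t\in(n/4,n]$ then has $|\xi_t|\ge u-3/20$. A pair $i<t$ as in the definition of $t_*$, with $n/3<t\le n$, satisfies $i>n/4$ and $t-i\le ne^{-\sqrt s}$. Apply (\ref{pairs}) with $y=u-3/20$ and $\zeta_2=\sqrt s$, so that $2\zeta_1\le0.43\sqrt s$. Such a pair therefore exists with probability at most $3e^{-\sqrt s/2}$ for large $n$. Summing over $n=3^j$ proves (b).
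\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{Basrak, B., Planini\'c, H.} and \textsc{Soulier, P.} (2018). An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab. Theory Related Fields} \textbf{172} 869--914.

\textsc{Berman, S. M.} (1964). Limit theorems for the maximum term in stationary sequences. \emph{Ann. Math. Statist.} \textbf{35} 502--516.

\textsc{Brockwell, P. J.} and \textsc{Davis, R. A.} (1991). \emph{Time Series: Theory and Methods}, 2nd ed. Springer, New York.

\textsc{Chatterjee, S.} (2014). \emph{Superconcentration and Related Topics}. Springer, Cham.

\textsc{Falk, M., Khorrami Chokami, A.} and \textsc{Padoan, S. A.} (2020). Records for time-dependent stationary Gaussian sequences. \emph{J. Appl. Probab.} \textbf{57} 78--96.

\textsc{Foster, F. G.} and \textsc{Stuart, A.} (1954). Distribution-free tests in time-series based on the breaking of records. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{16} 1--22.

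\textsc{Haiman, G.} (1987). Almost sure asymptotic behaviour of the record and record time sequences of a stationary Gaussian process. In \emph{Mathematical Statistics and Probability Theory} \textbf{A} 105--120. Reidel, Dordrecht.

\textsc{Haiman, G.} and \textsc{Puri, M. L.} (1993). A strong invariance principle concerning the $J$-upper order statistics for stationary Gaussian sequences. \emph{Ann. Probab.} \textbf{21} 86--135.

\textsc{Leadbetter, M. R., Lindgren, G.} and \textsc{Rootz\'en, H.} (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, New York.

\textsc{Maruyama, G.} (1949). The harmonic analysis of stationary stochastic processes. \emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} \textbf{4} 45--106.

\textsc{McCormick, W. P.} (1980). Weak convergence for the maxima of stationary Gaussian processes using random normalization. \emph{Ann. Probab.} \textbf{8} 483--497.

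\textsc{Mittal, Y.} and \textsc{Ylvisaker, D.} (1975). Limit distributions for the maxima of stationary Gaussian processes. \emph{Stochastic Process. Appl.} \textbf{3} 1--18.

\textsc{Newman, W. I., Malamud, B. D.} and \textsc{Turcotte, D. L.} (2010). Statistical properties of record-breaking temperatures. \emph{Phys. Rev. E} \textbf{82} 066111.

\textsc{Nualart, D.} (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, Berlin.

\textsc{Pickands, J., III} (1967). Maxima of stationary Gaussian processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{7} 190--223.

\textsc{Ramer, R.} (1974). On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} \textbf{15} 166--187.

\textsc{R\'enyi, A.} (1962). Th\'eorie des \'el\'ements saillants d'une suite d'observations. \emph{Ann. Fac. Sci. Univ. Clermont-Ferrand} \textbf{8} 7--13.

\textsc{Schumann, A. Y., Moloney, N. R.} and \textsc{Davidsen, J.} (2011). Extreme value and record statistics in heavy-tailed processes with long-range memory. arXiv:1109.0294.

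\textsc{Slepian, D.} (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} \textbf{41} 463--501.

\textsc{\"Ust\"unel, A. S.} and \textsc{Zakai, M.} (2000). \emph{Transformation of Measure on Wiener Space}. Springer, Berlin.

\endgroup
\end{document}
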